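\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\title{\bf The Logarithmic A-Discriminant \\ via Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Goertz, Sturmfels and Telen showed that the logarithmic $A$-discriminant is an
irreducible hypersurface, and that its logarithmic Horn uniformization is
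birational, with an explicit inverse. We give a short, self-contained proof.
Differentiating the uniformization yields three linear conditions on a conormal
vector. Solving them gives the codimension and the inverse at once, with no
toric compactification and no principal $A$-determinant. We also recover their
criterion for the number of critical points to equal the volume of the Newton
polytope.
\end{abstract}

\section{Introduction}

The integrand of an {\em Euler integral} is a product $f_z(t)^s t^\nu$, where
$t=(t_1,\ldots,t_d)$ and
\[
 f_z(t) \,=\, \sum_{j=1}^n z_j t^{a_j}
\]
is a Laurent polynomial whose exponents are the columns of a matrix
$A=(a_{ij})\in\ZZ^{d\times n}$. We are interested in the critical points of
$\cL=\log(f_z(t)^st^\nu)$ on $\,\cU_z=\{t\in(\CC^*)^d : f_z(t)\neq 0\}$.
With $\theta_i=t_i\,\partial/\partial t_i$, their equations are
\begin{equation}\label{eq:crit}
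 \theta_i\cL \,=\, \nu_i + s\,\frac{\theta_i f_z}{f_z} \,=\, 0
 \qquad\text{for } i=1,\ldots,d.
\end{equation}
A solution is {\em degenerate} if the Hessian matrix of $\cL$ is singular there.

Our hypotheses are those of Goertz, Sturmfels and Telen \cite{GST}. The points
$a_1,\ldots,a_n$ affinely generate $\ZZ^d$, where $d\geq1$, so the matrix
$\hat A$ with columns $(1,a_j)$ has rank $d+1$. The matroid of $\hat A$ is
{\em connected}. Writing $\rk(S)$ for the rank of the columns indexed by $S$,
this means
\begin{equation}\label{eq:conn}
 \rk(S)+\rk(S^c)\,\geq\, d+2
 \qquad\text{whenever }\ \emptyset\neq S\subsetneq\{1,\ldots,n\}.
\end{equation}
Let $X_A\subset\PP^{n-1}$ be the projective toric variety of $A$, and let $v$
be the normalized volume of $P={\rm conv}(A)$. The purpose of this note is a
simpler proof of the following result, and of its refinement in
Theorem~\ref{thm:horn}, which is the main result of \cite{GST}.

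\begin{theorem}[{\cite[Theorem 1.1]{GST}}]\label{thm:main}
Consider the points $(z,(s,\nu))\in\PP^{n-1}\times\PP^d$ with $s\neq0$ such that
some solution of \eqref{eq:crit} in $\,\cU_z$ is degenerate. Their Zariski
closure $\Lambda_A$ is irreducible and has codimension one.
\end{theorem}

Both this variety and its irreducible equation are denoted by $\Lambda_A$ and
called the {\em logarithmic $A$-discriminant}.

\begin{example}[Conic]\label{ex:conic}
For $A=[\,0\ 1\ 2\,]$, the numerator of \eqref{eq:crit} is
$\nu z_1+(s+\nu)z_2t+(2s+\nu)z_3t^2$. Its discriminant is
$\,\Lambda_A=(s+\nu)^2z_2^2-4\nu(2s+\nu)z_1z_3$, of bidegree $(2,2)$ on
$\PP^2\times\PP^1$.
\end{example}

Here is the plan, and its relation to earlier work. Section~\ref{sec2}
expresses degeneracy through the configuration hypersurface of \cite{BEK,DSW}.
This reformulation is due to \cite{GST}.

Section~\ref{sec3} proves Theorems~\ref{thm:main} and~\ref{thm:horn}. The
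delicate point is the codimension. Indeed, Kayser, Kretschmer and Telen
\cite[Section~3]{KKT} found a hyperplane arrangement whose logarithmic
discriminant has a component of codimension two. The proof in \cite{GST}, which
is the only earlier one known to us, runs as follows. The critical equations
are extended to $X_A$, and their solutions are examined on each boundary orbit.
This shows that there are finitely many solutions away from the principal
$A$-determinant and the resonance arrangement. Two further arguments show that
neither of these contains $\Lambda_A$, and codimension one follows. The inverse
of the uniformization is then found by exhibiting a conormal vector. Structure
theorems on configuration hypersurfaces are imported from \cite{BDSW,DSW}.

Our observation is that one can solve for {\em all} conormal vectors in a few
lines. They form a line as soon as a certain cubic form is nonzero, and row
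reduction shows that it is. This one computation gives the inverse and replaces
the whole finiteness argument. The only other ingredient is a dimension count,
which goes back to Bloch (see \cite[Section~3.2]{BDSW}) and takes one
paragraph. Beyond linear algebra, the proof uses only basic facts on dimensions
and tangent spaces of varieties.

The boundary of $X_A$ appears only in Section~\ref{sec4}, which is not needed
for the above. There we prove, for completeness, the companion result that
counts critical points.

\begin{theorem}[{\cite[Theorem 1.3]{GST}}]\label{thm:count}
Let $s\neq0$. The number of solutions of \eqref{eq:crit} in $\,\cU_z$ equals
$v$ precisely when $\,E_A(z)\, R_A(s,-\nu)\,\Lambda_A(z,s,\nu)\neq0$.
\end{theorem}

The principal $A$-determinant $E_A$ and the resonance polynomial $R_A$ are
recalled in that section. We do not revisit the results of \cite{GST} on
Hurwitz forms and degrees.

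\section{Degenerate Critical Points}\label{sec2}

We work in affine coordinates $z\in\CC^n$ and $\mu=(s,-\nu)\in\CC^{d+1}$.
For $x,y\in\CC^n$ we set $x\cdot y=\sum_j x_jy_j$, and we write $x\star y$,
$x^2$ and $x^{-1}$ for the coordinatewise product, square and inverse.
Let $L\subset\CC^n$ be the row space of $\hat A$, so that $L^\perp=\ker\hat A$.
The set $L^\circ=L\cap(\CC^*)^n$ contains ${\bf 1}=(1,\ldots,1)$.
The monomial map $(t_0,t)\mapsto t_0\,(t^{a_1},\ldots,t^{a_n})$ identifies
$(\CC^*)^{d+1}$ with a subgroup $T$ of $(\CC^*)^n$. This torus is dense in the
affine cone over $X_A$, and its tangent space at $x$ is $x\star L$.

To each $\phi\in\CC^n$ we attach a symmetric matrix and a linear space:
\[
 M_\phi\,=\,\hat A\diag(\phi)\hat A^T
 \qquad\text{and}\qquad
 K_\phi\,=\,\{\,\ell\in L \,:\, \phi\star\ell\in L^\perp\}.
\]
The injective map $\hat A^T$ carries $\ker M_\phi$ onto $K_\phi$.
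The {\em configuration hypersurface} is
\[
 \cX\,=\,\{\,\phi\in\CC^n : \det M_\phi=0\,\}\,=\,\{\,\phi\in\CC^n : K_\phi\neq0\,\}.
\]
The form $\det M_\phi$ has degree $d+1$, and it is positive at $\phi={\bf 1}$.
Hence every component of $\cX$ has dimension $n-1$.

\begin{lemma}\label{lem:crit}
Let $s\neq0$. The map $\,t\mapsto y=\frac{s}{f_z(t)}(t^{a_1},\ldots,t^{a_n})$
is a bijection from the critical points in $\,\cU_z$ to the solutions $y\in T$
of $\hat A(z\star y)=\mu$. The critical point $t$ is degenerate if and only if
$z\star y\in\cX$.
\end{lemma}

\begin{proof}
Write $y=t_0(t^{a_1},\ldots,t^{a_n})$ and $\phi=z\star y$. The first equation in
$\hat A\phi=\mu$ says that $t\in\cU_z$ and $t_0=s/f_z(t)$. In that case
$\phi_j=sz_jt^{a_j}/f_z(t)$, and differentiation gives
\[
 (\theta_i\cL)_i\,=\,\nu+A\phi,
 \qquad
 (\theta_i\theta_k\cL)_{i,k}\,=\,A\diag(\phi)A^T-s^{-1}(A\phi)(A\phi)^T.
\]
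So the other $d$ equations are \eqref{eq:crit}. The matrix on the right is the
Hessian in the coordinates $\log t_i$. It is the Schur complement of the upper
left entry $s$ in $M_\phi$, so its determinant is $s^{-1}\det M_\phi$.
\end{proof}

Let $\cD$ be the set of all $(z,\mu)$ with $s\neq0$ that admit a degenerate
critical point. With $x=y^{-1}$, Lemma~\ref{lem:crit} reads
\begin{equation}\label{eq:D}
 \cD\,=\,\bigl\{\,(x\star\phi,\,\hat A\phi)\,:\,x\in T,\ \phi\in\cX,\
 {\bf 1}\cdot\phi\neq0\,\bigr\}\ \subset\ \CC^n\times\CC^{d+1}.
\end{equation}
This set is invariant under scaling $z$ and $\mu$ separately. Its closure
$\overline\cD$ is the cone over $\Lambda_A$.

\section{Inverting the Horn Uniformization}\label{sec3}

Kapranov \cite{Kap} parametrized the $A$-discriminant by the products $x\star u$
with $x\in X_A$ and $u\in L^\perp$. In the logarithmic version, $u$ is divided
by a vector in $L^\circ$. We write $L^\perp\star L^{-1}$ for the closure in
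$\PP^{n-1}$ of the set of points $u\star\ell^{-1}$ with $0\neq u\in L^\perp$
and $\ell\in L^\circ$.

\begin{theorem}[{\cite[Theorem 3.2]{GST}}]\label{thm:horn}
The assignment $(x,\phi)\mapsto(z,\mu)=(x\star\phi,\hat A\phi)$ defines a
birational map from $X_A\times(L^\perp\star L^{-1})$ to $\Lambda_A$, which is a
hypersurface. The inverse sends $(z,\mu)$ to $(x,\,x^{-1}\star z)$, where
\begin{equation}\label{eq:inverse}
 x_j\,=\,\biggl(\,\sum_{i=1}^d a_{ij}\frac{\partial\Lambda_A}{\partial\nu_i}
 -\frac{\partial\Lambda_A}{\partial s}\biggr)\bigg/\,
 \frac{\partial\Lambda_A}{\partial z_j}
 \qquad\text{for } j=1,\ldots,n.
\end{equation}
\end{theorem}

\begin{example}[Conic]
In Example~\ref{ex:conic}, take $x={\bf 1}$, $u=(3,-6,3)$ and $\ell=(1,2,3)$.
Then $z=\phi=(3,-3,1)$ and $s=\nu=1$. The integrand is $1+(t-1)^3$, with a
degenerate critical point at $t=1$. Here $\partial_s\Lambda_A=12$ and
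$\partial_\nu\Lambda_A=-12$, and the gradient in $z$ is $-12\,(1,2,3)$.
Thus \eqref{eq:inverse} returns $x={\bf 1}$. Notice that the gradient also
reveals $\ell$.
\end{example}

We need two consequences of the inequality \eqref{eq:conn}. The first is a
set-theoretic form of \cite[Lemma~3.4]{GST}. We prove it directly, by sorting
kernel vectors according to their zeros as in Bloch's argument
\cite[Section~3.2]{BDSW}.

\begin{lemma}\label{lem:dense}
The points $\phi=u\star\ell^{-1}$ with $(u,\ell)\in L^\perp\times L^\circ$ form
a dense subset of $\cX$, so $\cX$ is irreducible. For general $(u,\ell)$ we have
$K_\phi=\CC\ell$.
\end{lemma}

\begin{proof}
For $S\subsetneq\{1,\ldots,n\}$, let $Y_S$ be the variety of pairs $(\phi,\ell)$
with $\ell\in K_\phi$ and $\{j:\ell_j=0\}=S$. The projections of the $Y_S$ to
the first factor cover $\cX$. On $Y_S$, the vector $\ell$ lies in a space of
dimension $d+1-\rk(S)$. For fixed $\ell$, the linear system
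$\hat A\diag(\ell)\,\phi=0$ has rank $\rk(S^c)$. If $S\neq\emptyset$, then
\eqref{eq:conn} gives
\[
 \dim Y_S\,\leq\,\bigl(d+1-\rk(S)\bigr)+\bigl(n-\rk(S^c)\bigr)\,\leq\, n-1,
\]
and the projection of $Y_S$ has dimension at most $n-2$ because $\ell$ can be
rescaled. Hence the projection of $Y_\emptyset$ is dense in $\cX$. Setting
$u=\phi\star\ell$ identifies $Y_\emptyset$ with $L^\perp\times L^\circ$, which
is irreducible of dimension $n$. So the general fiber of $Y_\emptyset\to\cX$ has
dimension one. That fiber is the nonempty open subset $K_\phi\cap L^\circ$ of
the linear space $K_\phi$.
\end{proof}

The second consequence rests on the familiar fact that a subalgebra of $\CC^n$
has a basis with disjoint supports; compare \cite[Lemma~2.7]{MZ}.

\begin{lemma}\label{lem:cubic}
The cubic form $\,u\cdot\ell^2=\sum_j u_j\ell_j^2\,$ is not identically zero on
$L^\perp\times L$.
\end{lemma}

\begin{proof}
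Otherwise $L$ is closed under squares, and hence under $\star$ by polarization.
Bring $\hat A$ into reduced row echelon form. The product of two distinct rows
lies in $L$ and vanishes in every pivot column, so it is zero. The rows
therefore have disjoint supports. The support $S$ of the first row satisfies
$\rk(S)=1$ and $\rk(S^c)=d$, contrary to \eqref{eq:conn}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:horn}]
The unit vector $e_1$ lies in $\cX$, since $M_{e_1}$ has rank one. As $\cX$ is
irreducible, the condition ${\bf 1}\cdot\phi\neq0$ in \eqref{eq:D} holds on a
dense subset of $\cX$. Hence $\overline\cD$ is the closure of the image of
$T\times\cX$. It is therefore irreducible, of codimension at least one in
$\CC^n\times\CC^{d+1}$. By Lemma~\ref{lem:dense}, we have a dominant map
\begin{equation}\label{eq:psi}
 T\times L^\perp\times L^\circ\,\longrightarrow\,\overline\cD,\qquad
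 (x,u,\ell)\,\longmapsto\,(x\star\phi,\,\hat A\phi),
 \quad\text{where }\ \phi=u\star\ell^{-1}.
\end{equation}
Fix a general point $(x,u,\ell)$. Its image is a smooth point of
$\overline\cD$, and the two lemmas give $K_\phi=\CC\ell$ and
$u\cdot\ell^2\neq0$. Let $(\xi,\eta)\in\CC^n\times\CC^{d+1}$ be any conormal
vector of $\overline\cD$ at that smooth point, that is, any vector orthogonal
to the tangent space. We set
\[
 p\,=\,x\star\xi \qquad\text{and}\qquad q\,=\,\ell^{-1}\star(p+\hat A^T\eta).
\]

Differentiate \eqref{eq:psi} in the direction $(x\star\lambda,\dot u,\dot\ell)$,
where $\lambda,\dot\ell\in L$ and $\dot u\in L^\perp$. This gives the tangent
vector $\bigl(x\star(\lambda\star\phi+\dot\phi),\,\hat A\dot\phi\bigr)$, with
$\ell\star\dot\phi=\dot u-\phi\star\dot\ell$. Pairing it with $(\xi,\eta)$,
we get
\[
 0\,=\,(\phi\star p)\cdot\lambda\,+\,(p+\hat A^T\eta)\cdot\dot\phi
  \,=\,(\phi\star p)\cdot\lambda\,+\,q\cdot\dot u\,-\,(\phi\star q)\cdot\dot\ell.
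\]
Since $\lambda$, $\dot u$ and $\dot\ell$ vary independently, we obtain three
linear conditions:
\begin{equation}\label{eq:three}
 \phi\star p\in L^\perp,\qquad q\in L,\qquad \phi\star q\in L^\perp.
\end{equation}
The last two say that $q\in K_\phi=\CC\ell$. Thus $p+\hat A^T\eta=c\,\ell^2$ for
some $c\in\CC$. We pair this equation with $u=\phi\star\ell$ and use the first
condition:
\[
 c\,(u\cdot\ell^2)\,=\,(\phi\star p)\cdot\ell\,+\,(\hat Au)\cdot\eta\,=\,0.
\]
Hence $c=0$. So $p=-\hat A^T\eta$ lies in $L$, and the first condition in
\eqref{eq:three} places it in $K_\phi$. We have shown that every conormal
vector satisfies
\begin{equation}\label{eq:key}
 x\star\xi\,=\,-\hat A^T\eta\ \in\ \CC\ell.
\end{equation}

Both theorems can be read off from \eqref{eq:key}. Since $\diag(x)$ and
$\hat A^T$ are injective, the conormal space has dimension at most one. Thus
$\overline\cD$ has codimension exactly one, which proves
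Theorem~\ref{thm:main}. Now let $(\xi,\eta)$ be the gradient of $\Lambda_A$ with
respect to $(z,\mu)$, so that $\xi=\partial_z\Lambda_A$ and
$\eta=(\partial_s\Lambda_A,-\partial_\nu\Lambda_A)$. This gradient is nonzero at
a smooth point. Hence $x\star\xi$ is a nonzero multiple of $\ell$, and no
$\xi_j$ vanishes. Dividing the $j$th coordinate of \eqref{eq:key} by $\xi_j$
gives \eqref{eq:inverse}. This formula, together with $\phi=x^{-1}\star z$, is
a rational inverse of the dominant map $T\times\cX\to\overline\cD$. Both maps
are bihomogeneous, so they descend to mutually inverse rational maps between
$X_A\times(L^\perp\star L^{-1})$ and $\Lambda_A$.
\end{proof}

\begin{remark}
The cubic form is a third derivative of $\cL$. For general $(x,u,\ell)$, let $t$
be the corresponding critical point, and write $\ell=w_0{\bf 1}+A^Tw$. Then $w$
spans the kernel of the Hessian in the proof of Lemma~\ref{lem:crit}. Using
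$\phi\cdot\ell=\phi\cdot\ell^2=0$, we find
\[
 \cL(t_1e^{\epsilon w_1},\ldots,t_de^{\epsilon w_d})-\cL(t)
 \,=\,s\log\Bigl(s^{-1}\sum_j\phi_je^{\epsilon\ell_j}\Bigr)
 \,=\,\tfrac16\,(u\cdot\ell^2)\,\epsilon^3+O(\epsilon^4).
\]
So $u\cdot\ell^2\neq0$ is the classical condition for a fold, or $A_2$
singularity \cite{AGV}, at which exactly two critical points merge.
\end{remark}

\section{Counting Critical Points}\label{sec4}

We turn to Theorem~\ref{thm:count}. As in \cite[Section~2]{GST}, we place the
critical points in a linear section of $X_A$. The role of $E_A$ in this count
goes back to \cite{ABB}, and B\'ezout's inequality is used in the same way in
\cite[Section~4]{KKT}.

Let $C\subset\CC^n$ be the affine cone over $X_A$, and put
$\pi_z(y)=\hat A(z\star y)$. For a facet $F$ of $P$, let $H_F\subset\CC^{d+1}$
be the hyperplane spanned by the vectors $(1,a_j)$ with $a_j\in F$. The
polynomial $R_A(\mu)$ is $s$ times the product of the equations of the $H_F$.
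The polynomial $E_A(z)$ is the Chow form of $X_A$, evaluated at the $d+1$
linear forms in $\pi_z$. Thus $E_A(z)=0$ if and only if $\pi_z(y)=0$ for some
nonzero $y\in C$; see \cite[Chapters 8 and 10]{GKZ}. We use two textbook facts.

\begin{enumerate}
\item[(a)] The variety $X_A$ has degree $v$. The boundary $C\setminus T$ is a
union of closed $d$-dimensional cones $C_F$, one for each facet $F$, and
$y_j=0$ on $C_F$ whenever $a_j\notin F$ \cite[Chapters 5 and~6]{GKZ}.
\item[(b)] The common zero set of $d$ linear forms on $X_A$ has at most $v$
irreducible components. If it is a finite set of smooth points of $X_A$, then it
has $v$ elements if and only if the intersection is transverse at each of them
\cite[Sections 8.2, 8.4 and Example 12.3.1]{Ful}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $s\neq0$. The set $Z=\{[y]\in X_A:\pi_z(y)\in\CC\mu\}$ is cut out by $d$
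linear forms, which restrict to $f_z\,\theta_i\cL$ on $\,\cU_z$. By
Lemma~\ref{lem:crit}, the critical points form the open subset $Z^\circ$ of $Z$
on which $y\in T$ and $\pi_z(y)\neq0$. The intersection is transverse at a
critical point exactly when that point is nondegenerate.

We claim that $Z^\circ=Z$ if and only if $(z,\mu)$ lies in
$\Omega=\{E_AR_A\neq0\}$. If $E_A(z)=0$ then both conditions fail. Otherwise
$\pi_z$ defines a linear projection $X_A\to\PP^d$ without base points, which is
a finite morphism. It maps $C_F$ into $H_F$, and hence onto $H_F$, because the
dimensions agree. So $Z$ meets the boundary exactly when $\mu$ lies on some
$H_F$, as claimed.

By the claim and Lemma~\ref{lem:crit}, the set $\cD\cap\Omega$ is the projection
of the closed subset of $X_A\times\Omega$ defined by $\pi_z(y)\in\CC\mu$ and
$z\star y\in\cX$. Since $X_A$ is projective, $\cD\cap\Omega$ is closed in
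$\Omega$, so it equals $\overline\cD\cap\Omega$. Therefore
$E_AR_A\Lambda_A\neq0$ if and only if every point of $Z$ is a nondegenerate
critical point. In that case $\#Z^\circ=v$ by (b). Conversely, suppose that
$\#Z^\circ=v$. These $v$ points are isolated in $Z$, because $Z^\circ$ is open.
By (b), they exhaust $Z$ and they are all nondegenerate.
\end{proof}

\end{document}
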